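\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ve}{\varepsilon}

\title{\bf Prandtl's mixing length is Onsager-critical:\\ energy equality and inviscid limit at a solid wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the 3D Baldwin--Lomax and Smagorinsky models with a mixing length comparable to the distance to the wall. This is the critical case left out of the existing weighted theory. We show that the degenerate dissipation controls the velocity in $L^3_tW^{1/3,3}_x$, an Onsager-critical space whose elements have no trace. We deduce that, for every viscosity $\nu\ge0$, weak solutions exist and all of them satisfy the energy equality. As $\nu\to0$, no-slip solutions converge strongly along subsequences and their viscous dissipation vanishes. We then prove that weak solutions of the Euler equations in a smooth bounded domain conserve energy in the endpoint class $L^3_tB^{1/3}_{3,c_0}$, with no further assumption on the velocity or the pressure near the wall.
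\end{abstract}

\section{Introduction}
This paper is concerned with the eddy viscosity models
\begin{equation}\label{model}
\left\{\begin{aligned}
v_t+\dv(v\otimes v)-\nu\Delta v+\E^*\big(\ell^2|\E v|\,\E v\big)+\nabla p&=f,\\
\dv v&=0,
\end{aligned}\right.
\end{equation}
when the mixing length $\ell$ follows Prandtl's law all the way to the wall:
\begin{equation}\label{prandtl}
c_1\rho(x)\le \ell(x)\le c_2\rho(x),\qquad \rho(x)=\operatorname{dist}(x,\Ga),\qquad c_1,c_2>0 .
\end{equation}
The setting is the following.
\begin{itemize}
\item $\Om\subset\R^3$ is a bounded connected domain of class $C^\infty$, with boundary $\Ga$ and outer normal $n$, and $Q_T=(0,T)\times\Om$.
\item $\E$ is either $\curl$ (the Baldwin--Lomax model \cite{BL}) or the symmetric gradient $D$ (the Smagorinsky model \cite{Sm}), and $\E^*$ is its formal adjoint.
\item The function $\ell$ is only assumed to be measurable.
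\item $\nu\ge0$ is the viscosity. On $\Ga$ we impose $v=0$ if $\nu>0$, and $v\cdot n=0$ if $\nu=0$.
\end{itemize}

For constant $\ell$, such systems are covered by the classical theory of Ladyzhenskaya and Lions \cite{Li}. If $\ell^2\simeq\rho^\alpha$ with $\alpha<2$, the weight belongs to the Muckenhoupt class $A_3$, Hardy's inequality holds, and the convective term lies in the dual of the energy space. Berselli, Kaltenbach, Lewandowski and R\r u\v zi\v cka \cite{BKLR} proved existence for the unsteady rotational model with $\nu=0$ in this range. Berselli and Breit \cite{BB} solved the steady problem for $\alpha=2$ when $\nu>0$, but need $\alpha<2$ when $\nu=0$. A variant with a Voigt term and $\alpha=1$ is treated in \cite{BLN}. The physical law \eqref{prandtl} is the case $\alpha=2$, where these tools fail, and it was left open in \cite{BKLR}. Local monotonicity methods \cite{Wo} are not affected by the weight, but they say nothing about the energy that may be lost at the wall.

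Our starting point is an idea of Amrouche, Berselli, Lewandowski and Nguyen \cite{ABLN}. For a Kelvin--Voigt term vanishing at the wall, they showed by Hardy duality and interpolation that $\sqrt\rho\,Dv\in L^2$ implies $v\in H^{1/2}$. This space is critical for the Navier--Stokes equations. From it they obtained an energy equality, and then the strong convergence of the dissipation. We show that the same mechanism operates in \eqref{model} with another critical space:
\[
\rho^{2/3}\E v\in L^3(\Om)\quad\Longrightarrow\quad v\in W^{1/3,3}(\Om)
\]
for solenoidal fields tangent to $\Ga$ (Theorem~\ref{th:main}). The exponent $1/3$ is that of Onsager's conjecture.

Unlike in \cite{ABLN}, this estimate does not directly allow us to use the solution as a test function. We construct a symmetric solenoidal cut-off for which the energy flux through the wall layer vanishes. It follows that \emph{every} weak solution satisfies the energy equality, for every $\nu\ge0$ (Theorem~\ref{th:energy}). The energy method then gives existence (Theorem~\ref{th:exist} and Corollary~\ref{cor:steady}). It also gives the inviscid limit under the no-slip condition (Theorem~\ref{th:limit}). In particular $\nu\iint|\nabla v|^2\to0$. This is Kato's condition \cite{Ka}, which for \eqref{model} holds without any hypothesis.

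The same function spaces lead to a result for the Euler equations. Without boundaries, energy is conserved in $L^3_tB^{1/3}_{3,c_0}$ \cite{CET,CCFS}, and under an averaged form of this condition \cite{FW}. The exponent $1/3$ cannot be lowered \cite{Is}. In bounded domains, Bardos and Titi \cite{BT} assume $C^\sigma(\overline\Om)$ regularity with $\sigma>1/3$. The results of \cite{BTW,DN,NN,RRS} require regularity only in the interior, but add hypotheses on the velocity, the pressure or the flux near $\Ga$. Huynh \cite{Hu} needs no such hypothesis in $L^3_tB^{1/3}_{3,1}$, a space in which the velocity still has a trace. Theorem~\ref{th:onsager} shows that the averaged endpoint condition alone is enough. We know of no earlier proof of this.

\medskip
\textbf{Plan of the paper.} Section~\ref{s:model} explains why \eqref{prandtl} is critical. The weighted estimate is proved in Section~\ref{s:setting} and the energy equality in Section~\ref{s:energy}. Section~\ref{s:compact} contains a compactness lemma and its applications to existence and to the inviscid limit. Section~\ref{s:euler} deals with the Euler equations.

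\section{Mixing length modeling near a wall}\label{s:model}
This section is only a motivation and is not used in the proofs.

System \eqref{model} results from the closure $\nu_{\rm turb}=\ell^2|\E v|$. Consider a shear flow $(U(z),0,0)$ above a plate, with $\ell$ proportional to $z$ and $\nu=0$. A constant stress produces the logarithmic profile $U\sim\log z$. Its dissipation $\int z^2|U'|^3dz$ is the same in every dyadic layer, so it barely diverges. The profiles $|\log z|^\theta$ with $0<\theta<2/3$ have finite dissipation. Hence the energy space cannot retain the no-slip condition, and it allows an infinite slip velocity.

The velocity increment across an eddy of size $z$ at height $z$ is $\delta v\sim z|\nabla v|$. The dissipation density is therefore $(\delta v)^3/z$, which is the quantity governing the energy flux in Onsager's theory. However, the flux through the surface $\{\rho=z\}$ contains $|v|^2\,v\cdot n$. This term has two logarithmically large factors, and a cut-off can compensate for only one of them. The construction of Section~\ref{s:energy} removes this Bernoulli term exactly.

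\section{Functional setting and critical estimate}\label{s:setting}
\subsection{Notation and known facts}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\Om)$. The norms of $L^p(\Om)$ and $W^{s,p}(\Om)$ are $\|\cdot\|_p$ and $\|\cdot\|_{s,p}$. Let $\V$ be the space of smooth solenoidal fields with compact support in $\Om$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. Thus $H$ consists of the solenoidal $L^2$ fields tangent to $\Ga$. We set
\[
Y=H\cap W^{1,3}(\Om)^3,\qquad X=\{v\in H:\ \rho^{2/3}\nabla v\in L^3\},\qquad \|v\|_X=\|v\|+\|\rho^{2/3}\nabla v\|_3 .
\]
Fractional regularity is measured by
\[
K(z,v)=\inf_{y\in Y}\big(\|v-y\|_3+z\|y\|_{1,3}\big),\qquad 0<z\le1 .
\]
By real interpolation, $\int_0^1K(z,v)^3z^{-2}dz$ controls the cube of the $W^{1/3,3}$ norm of $v$. We also use the notation
\[
\lambda(z)=1+\log_+(1/z),\qquad b(v,\varphi)=-\int_\Om v\otimes v:\nabla\varphi .
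\]

Let $\Om_z=\{\rho>z\}$ and $\Ga_z=\{\rho=z\}$. Fix $N\in C_c^\infty(\R^3)^3$ equal to $\nabla\rho$ in a collar of $\Ga$, and fix $z_0<1$ small. For $0\le z\le z_0$, the map $\Phi_z={\rm Id}+zN$ is a diffeomorphism of $\overline\Om$ onto $\overline{\Om_z}$. The Piola transform
\[
T_zy=\Big(\frac{\nabla\Phi_z\,y}{\det\nabla\Phi_z}\Big)\circ\Phi_z^{-1}
\]
maps $H$ into the solenoidal fields of $\Om_z$ tangent to $\Ga_z$. It satisfies
\begin{equation}\label{piola}
\|y-T_zy\|_{L^3(\Om_z)}\le Cz\|y\|_{1,3}.
\end{equation}

We use three known facts, for $1<p<\infty$.
\begin{enumerate}
\item[(F1)] Hardy's inequality $\|\psi/\rho\|_p\le C\|\nabla\psi\|_p$ holds on $W^{1,p}_0(\Om)$.
\item[(F2)] The Leray projector $\PP_z$ of $\Om_z$ is bounded on $L^p$ and on $W^{1,p}$. If $\pi\in W^{2,p}(\Om_z)$ is harmonic, then $\|\nabla\pi\|_{L^p(\Ga_z)}\le C\|\partial_n\pi\|_{L^p(\Ga_z)}$ (see \cite{FJR}). The domains $\Om_z$ are uniformly smooth, so the constants do not depend on $z\in[0,z_0]$. We write $\PP=\PP_0$.
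\item[(F3)] By \cite{CM}, there are linear operators $R_1,R_2$, bounded from $W^{s,p}(\Om)$ to $W^{s+1,p}(\Om)$ for all $s\in\mathbb Z$, and $L_0,L_1$, bounded from each of these spaces to $C^\infty(\overline\Om)$, such that
\[
\phi=R_1\nabla\phi+L_0\phi,\qquad v=\nabla R_1v+R_2\curl v+L_1v .
\]
\end{enumerate}

\subsection{The weighted estimate}
The next result is the counterpart of \cite[Theorem 3.1]{ABLN}, and its first step follows the strategy of that paper.

\begin{theorem}\label{th:main}
Let $\E$ be $\curl$ or $D$, and let $v\in H$ satisfy $\rho^{2/3}\E v\in L^3$. Then
\begin{equation}\label{main}
\|v\|_3+\Big(\int_0^1K(z,v)^3\frac{dz}{z^2}\Big)^{1/3}+\|\rho^{2/3}\nabla v\|_3+\Big\|\frac{v}{\rho^{1/3}\lambda(\rho)}\Big\|_3
\le C\big(\|v\|+\|\rho^{2/3}\E v\|_3\big).
\end{equation}
Moreover, the embedding $X\hookrightarrow H$ is compact.
\end{theorem}

\begin{proof}
\emph{Step 1. Duality and interpolation.} We claim that
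\[
v=\PP R\,\E v+\PP Lv,
\]
where $R$ is bounded from $W^{-1,3}$ to $L^3$ and from $L^3$ to $W^{1,3}$, and $L$ is bounded from $L^2$ to $W^{1,3}$. For $\E=\curl$, apply $\PP$ to the second identity in (F3). For $\E=D$, apply the first identity to the components of $v$ and of $\nabla v$. This gives $v=R_1R_1\nabla^2v+R_1L_0\nabla v+L_0v$. The claim follows, since $\partial_j\partial_kv_i=\partial_j(Dv)_{ik}+\partial_k(Dv)_{ij}-\partial_i(Dv)_{jk}$.

Split $\E v=g_1+g_2$, where $g_2=\mathbf 1_{\Om_z}\E v$. By (F1) with $p=3/2$ and duality, $\|g_1\|_{-1,3}\le C\|\rho g_1\|_3$. Choosing $y=\PP(Rg_2+Lv)\in Y$, we get
\begin{equation}\label{Kbound}
K(z,v)\le C\big(\|\rho\,\E v\|_{L^3(\{\rho\le z\})}+z\|\E v\|_{L^3(\Om_z)}+z\|v\|\big).
\end{equation}
We take the cube, integrate against $z^{-2}dz$, and use
\[
\rho^3\int_\rho^\infty z^{-2}dz=\rho^2,\qquad \int_0^\rho z\,dz=\rho^2/2 .
\]
This bounds the second term of \eqref{main}. The first term is at most $K(1,v)$. Inequality \eqref{Kbound} also gives $K(z,v)\le Cz^{1/3}\|v\|_X$, so the compactness of the embedding follows from that of $Y\hookrightarrow H$.

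\smallskip
\emph{Step 2. The full gradient.} Let $\theta$ be a cut-off equal to $1$ on $\Om_z$ and to $0$ outside $\Om_{z/2}$, with $|\nabla\theta|\le C/z$. For $y\in Y$, we apply the Calder\'on--Zygmund inequality $\|\nabla h\|_3\le C(\|\E h\|_3+\|\dv h\|_3)$ in $\R^3$ to $h=\theta(v-y)$. Taking the infimum over $y$ gives
\[
\|\nabla v\|_{L^3(\Om_z)}\le C\big(\|\E v\|_{L^3(\Om_{z/2})}+z^{-1}K(z,v)\big).
\]
Integrating the cube against $z\,dz$ on $(0,z_0)$ bounds the third term.

\smallskip
\emph{Step 3. The logarithmic weight.} Let $g$ be a function on $(0,z_0]$ with $g(z_0)=0$. In the variable $s=\lambda(z)$, the classical inequality $\int s^{-3}|g|^3ds\le C\int|\partial_sg|^3ds$ reads
\[
\int_0^{z_0}\frac{|g|^3}{z\lambda(z)^3}\,dz\le C\int_0^{z_0}z^2|g'|^3dz .
\]
We apply it along the normals to $\Ga$, to $v$ multiplied by a fixed cut-off. This bounds the last term.
\end{proof}

\section{Energy equality for the mixing length models}\label{s:energy}
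\subsection{A symmetric solenoidal cut-off}
Let $\Pi_z$ be the orthogonal projector of $H$ onto the subspace of fields vanishing outside $\Om_z$. Then
\[
\Pi_zv=\mathbf 1_{\Om_z}\PP_z(v|_{\Om_z})=\mathbf 1_{\Om_z}(v-\nabla\pi_z),
\]
where $\pi_z$ is harmonic in $\Om_z$ and $\partial_n\pi_z=v\cdot n$ on $\Ga_z$. The function $\pi_z$ plays a role similar to Wolf's harmonic pressure \cite{Wo}. For $0<\delta\le z_0$, define $\delta'<\delta$ by $\lambda(\delta')=e\lambda(\delta)$, and put
\[
m_\delta(z)=\frac{\mathbf 1_{(\delta',\delta)}(z)}{z\lambda(z)},\qquad S_\delta v=\int m_\delta(z)\,\Pi_zv\,dz .
\]
Note that $\int m_\delta=1$. The projectors $\Pi_z$ increase strongly to the identity as $z\downarrow0$. Hence $S_\delta$ is a symmetric nonnegative contraction of $H$, and $S_\delta\to{\rm Id}$ strongly. Let $Z_\delta$ be the closed subspace of $Y$ made of the fields vanishing outside $\Om_{\delta'}$.

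\begin{lemma}\label{lem:cut}
The operator $S_\delta$ is bounded from $X$ to $Z_\delta$. For $v\in X$, with $C$ independent of $\delta$:
\begin{enumerate}
\item[(i)] $\|S_\delta v\|_X\le C\|v\|_X$, and $S_\delta v\to v$ in $X$ as $\delta\to0$;
\item[(ii)] if also $v\in V$, then $\|\nabla S_\delta v\|\le C\|\nabla v\|$ and $S_\delta v\to v$ in $V$;
\item[(iii)] $\displaystyle |b(v,S_\delta v)|\le C\|v\|_X^2\Big(\int_0^\delta K(z,v)^3\frac{dz}{z^2}\Big)^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. Proof of (i) and (ii).} Write $\omega=\curl v$ and $w_z=v-\nabla\pi_z\in W^{1,3}(\Om_z)$. For $\psi\in C_c^\infty(\R^3)^3$,
\[
\int_{\Om_z}w_z\cdot\curl\psi=\int_{\Om_z}\omega\cdot\psi+\int_{\Ga_z}(n\times\psi)\cdot w_z .
\]
By (F2), $\|w_z\|_{L^p(\Ga_z)}\le C\|v\|_{L^p(\Ga_z)}$ for $p=2,3$. We integrate against $m_\delta$, and use the coarea formula and duality. This gives
\[
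\curl S_\delta v=\chi_\delta\,\omega+e_\delta,\qquad \chi_\delta(x)=\int_0^{\rho(x)}m_\delta,\qquad
\|\rho^\gamma e_\delta\|_p\le C\|\rho^\gamma m_\delta(\rho)v\|_p ,
\]
for $(p,\gamma)=(3,2/3)$ and $(p,\gamma)=(2,0)$. The field $S_\delta v$ is solenoidal in $\R^3$, is supported in $\overline{\Om_{\delta'}}$, and has its curl in $L^3$. So it belongs to $Z_\delta$, with norm at most $C_\delta\|v\|_X$.

We have $0\le\chi_\delta\le1$, $\chi_\delta=1$ on $\Om_\delta$, and
\[
\|\rho^{2/3}e_\delta\|_3\le C\Big\|\frac v{\rho^{1/3}\lambda(\rho)}\Big\|_{L^3(\{\rho<\delta\})},\qquad
\|e_\delta\|\le C\Big\|\frac v\rho\Big\|_{L^2(\{\rho<\delta\})}.
\]
The first bound and Theorem~\ref{th:main} give (i). The second bound and (F1) give (ii), because $\|\nabla h\|=\|\curl h\|$ for $h\in V$.

\smallskip
\emph{Step 2. Proof of (iii).} For every $y\in Y$,
\[
\nabla\pi_z=({\rm Id}-\PP_z)\big((v-y)+(y-T_zy)\big)\quad\text{in }\Om_z .
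\]
By (F2) and \eqref{piola}, it follows that
\begin{equation}\label{pi}
\|\nabla\pi_z\|_{L^3(\Om_z)}\le CK(z,v).
\end{equation}
Since $S_\delta v$ is solenoidal with compact support, and $(\omega\times v)\cdot v=0$,
\[
b(v,S_\delta v)=\int_\Om(\omega\times v)\cdot S_\delta v=-\int m_\delta(z)\int_{\Om_z}(\omega\times v)\cdot\nabla\pi_z\,dx\,dz .
\]
By \eqref{pi} and H\"older's inequality,
\[
|b(v,S_\delta v)|\le C\Big(\int_0^\delta K(z,v)^3\frac{dz}{z^2}\Big)^{1/3}J^{2/3},\qquad
J=\int_0^\delta\frac{1}{z^{1/2}\lambda(z)^{3/2}}\int_{\Om_z}|\omega|^{3/2}|v|^{3/2}\,dx\,dz .
\]
As $\lambda$ is nonincreasing, $\int_0^\rho z^{-1/2}\lambda(z)^{-3/2}dz\le2\rho^{1/2}\lambda(\rho)^{-3/2}$. By Fubini's theorem and \eqref{main},
\[
J\le2\int_\Om\big(\rho^{2/3}|\omega|\big)^{3/2}\Big(\frac{|v|}{\rho^{1/3}\lambda(\rho)}\Big)^{3/2}\le C\|v\|_X^3 .\qedhere
\]
\end{proof}

\begin{remark}
Mollifying $S_\delta v$ shows that $\V$ is dense in $X$. Since $X$ contains all smooth solenoidal fields tangent to $\Ga$, it carries no condition on the tangential velocity.
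\end{remark}

\subsection{Weak solutions and their energy balance}
From now on $v_0\in H$ and $f\in L^{3/2}(0,T;X')$. Terms containing the factor $\nu$ are omitted when $\nu=0$. We denote by $C_w([0,T];H)$ the space of weakly continuous functions.

\begin{definition}\label{def}
A weak solution of \eqref{model} is a field $v\in C_w([0,T];H)\cap L^3(0,T;X)$, belonging to $L^2(0,T;V)$ if $\nu>0$, such that $v(0)=v_0$ and
\begin{equation}\label{weak}
\frac d{dt}(v,\varphi)+b(v,\varphi)+\nu(\nabla v,\nabla\varphi)+\int_\Om\ell^2|\E v|\,\E v\cdot\E\varphi=\langle f,\varphi\rangle
\end{equation}
in $\mathcal D'(0,T)$, for all $\varphi\in\V$.
\end{definition}

By Theorem~\ref{th:main}, the requirement $v\in L^3(0,T;X)$ only means that the dissipation is finite. We need a variant of the Lions--Magenes chain rule.

\begin{lemma}\label{lem:chain}
Let $W$ and $Z$ be Banach spaces continuously embedded in $H$. Let $S$ be a bounded symmetric nonnegative operator on $H$ which is bounded from $W$ to $Z$. Assume that $v\in C_w([0,T];H)\cap L^3(0,T;W)$, that $G\in L^{3/2}(0,T;Z')$, and that $\frac d{dt}(v,\varphi)=\langle G,\varphi\rangle$ for all $\varphi\in Z$. Then, for all $t\in[0,T]$,
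\[
(v(t),Sv(t))-(v(0),Sv(0))=2\int_0^t\langle G,Sv\rangle .
\]
\end{lemma}

\begin{proof}
Extend $v$ evenly and $G$ oddly across $0$ and $T$, and mollify in time. The identity holds for the mollified pair $(v_\ve,G_\ve)$, and also for the difference of two such pairs. Hence $\|S^{1/2}(v_\ve-v_{\ve'})\|^2$ tends to $0$ in $W^{1,1}(0,T)$ as $\ve,\ve'\to0$. So $S^{1/2}v_\ve$ converges in $C([0,T];H)$. By weak continuity, its limit is $S^{1/2}v(t)$ at every $t$. We may therefore pass to the limit in the identity.
\end{proof}

\begin{theorem}\label{th:energy}
Let $\nu\ge0$. Let $v$ have the regularity of Definition~\ref{def}, and assume that for some $g\in L^{3/2}(0,T;X')$,
\begin{equation}\label{weakg}
\frac d{dt}(v,\varphi)+b(v,\varphi)+\nu(\nabla v,\nabla\varphi)=\langle g,\varphi\rangle\qquad\text{for all }\varphi\in\V .
\end{equation}
Then $v\in C([0,T];H)$ and, for all $t\in[0,T]$,
\begin{equation}\label{eng}
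\tfrac12\|v(t)\|^2+\nu\int_0^t\|\nabla v\|^2=\tfrac12\|v(0)\|^2+\int_0^t\langle g,v\rangle .
\end{equation}
In particular, every weak solution of \eqref{model} satisfies
\begin{equation}\label{energy}
\tfrac12\|v(t)\|^2+\nu\int_0^t\|\nabla v\|^2+\int_0^t\!\!\int_\Om\ell^2|\E v|^3=\tfrac12\|v(0)\|^2+\int_0^t\langle f,v\rangle .
\end{equation}
\end{theorem}

\begin{proof}
We have $v\otimes v\in L^{3/2}(Q_T)$. So \eqref{weakg} extends by mollification to all $\varphi\in Z_\delta$, and the time derivative lies in $L^{3/2}(0,T;Z_\delta')$. Lemma~\ref{lem:chain} with $W=X$, $Z=Z_\delta$ and $S=S_\delta$ gives
\[
\tfrac12(v,S_\delta v)\Big|_0^t+\nu\int_0^t(\nabla v,\nabla S_\delta v)=\int_0^t\langle g,S_\delta v\rangle-\int_0^tb(v,S_\delta v).
\]
Let $\delta\to0$. By Lemma~\ref{lem:cut}(iii) and \eqref{main}, $b(v,S_\delta v)$ tends to $0$ for almost every time and is dominated by $C\|v\|_X^3\in L^1(0,T)$. The other integrals converge by Lemma~\ref{lem:cut}(i)--(ii) and dominated convergence. This proves \eqref{eng}.

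Hence $\|v(t)\|$ is continuous, and weak continuity improves to strong continuity. Finally, \eqref{energy} is \eqref{eng} for $g=f-\E^*(\ell^2|\E v|\E v)$, which belongs to $L^{3/2}(0,T;X')$ by \eqref{prandtl}.
\end{proof}

\section{Existence and inviscid limit}\label{s:compact}
\subsection{Convergence of the energies}
The following lemma covers both Galerkin approximations and families of exact solutions. It relies on the energy method, as does \cite[Lemma 5.1]{ABLN}.

\begin{lemma}\label{lem:compact}
Let $\nu_k\ge0$ tend to $\nu$. Let $(\V_k)$ be a nondecreasing sequence of subspaces of $\V$ whose union is dense in $\V$ for the $W^{1,3}$ norm. Assume that $v^k$ has the regularity of Definition~\ref{def} with viscosity $\nu_k$. Assume also that it satisfies \eqref{weak} for $\varphi\in\V_k$ and the equality \eqref{energy}, both with $\nu_k$, and that $v^k(0)\to v_0$ in $H$.

Then there is a weak solution $v$ with viscosity $\nu$ such that, along a subsequence,
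\begin{equation}\label{conv}
v^k\to v\ \text{ in }C([0,T];H)\cap L^3(0,T;X),\qquad \sqrt{\nu_k}\,\nabla v^k\to\sqrt\nu\,\nabla v\ \text{ in }L^2(Q_T).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Weak limits.} By \eqref{energy}, \eqref{main} and Young's inequality, $v^k$ is bounded in $L^\infty(0,T;H)\cap L^3(0,T;X)$, and $\sqrt{\nu_k}\nabla v^k$ is bounded in $L^2(Q_T)$. For each $\varphi\in\bigcup_k\V_k$ and $k$ large, the derivative of $(v^k,\varphi)$ is bounded in $L^{3/2}(0,T)$. Along a subsequence, therefore, $v^k\to v$ in $C_w([0,T];H)$ and weakly in $L^3(0,T;X)$. Since $X\hookrightarrow H$ is compact, $v^k\to v$ in $L^3(0,T;H)$.

Put $E_k=\ell^{2/3}\E v^k$ and $E=\ell^{2/3}\E v$. We may assume that
\[
E_k\rightharpoonup E\ \text{ in }L^3(Q_T),\qquad |E_k|E_k\rightharpoonup F\ \text{ in }L^{3/2}(Q_T).
\]
If $\nu>0$, we also have $v^k\rightharpoonup v$ in $L^2(0,T;V)$. Passing to the limit, $v$ satisfies \eqref{weakg} with $g=f-\E^*(\ell^{2/3}F)$, first for $\varphi\in\bigcup_k\V_k$ and then for $\varphi\in\V$ by density. Moreover $v(0)=v_0$.

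\smallskip
\emph{Step 2. Strong convergence.} Theorem~\ref{th:energy} applies to $v$. Comparing \eqref{eng} with the equality \eqref{energy} for $v^k$, we obtain
\[
\tfrac12\|v^k(T)\|^2+\nu_k\int_0^T\|\nabla v^k\|^2+\iint_{Q_T}|E_k|^3\longrightarrow
\tfrac12\|v(T)\|^2+\nu\int_0^T\|\nabla v\|^2+\iint_{Q_T}F\cdot E .
\]
In view of the weak convergences, this is equivalent to
\[
\tfrac12\|v^k(T)-v(T)\|^2+\iint_{Q_T}\big|\sqrt{\nu_k}\nabla v^k-\sqrt\nu\nabla v\big|^2
+\iint_{Q_T}\big(|E_k|E_k-|E|E\big)\cdot(E_k-E)\longrightarrow0 .
\]
The last integrand is at least $c|E_k-E|^3$. Hence $E_k\to E$ in $L^3(Q_T)$ and $F=|E|E$, so $v$ is a weak solution. By \eqref{main}, $v^k\to v$ in $L^3(0,T;X)$.

Finally, let $t_k\to t$. Then $v^k(t_k)\rightharpoonup v(t)$, and \eqref{energy} gives $\|v^k(t_k)\|\to\|v(t)\|$. Thus $v^k(t_k)\to v(t)$ in $H$. Since $v$ is continuous, the convergence is uniform in time.
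\end{proof}

\subsection{Applications to the Baldwin--Lomax and Smagorinsky models}
\begin{theorem}\label{th:exist}
Assume \eqref{prandtl}. For all $\nu\ge0$, $v_0\in H$ and $f\in L^{3/2}(0,T;X')$, system \eqref{model} has a weak solution. It belongs to $C([0,T];H)\cap L^3(0,T;W^{1/3,3}(\Om)^3)$ and satisfies \eqref{energy}.
\end{theorem}

\begin{proof}
Choose the spaces $\V_k$ of finite dimension. Let $v^k$ solve the Galerkin system \eqref{weak} in $\V_k$, starting from the orthogonal projection of $v_0$ in $H$. It exists locally by Carath\'eodory's theorem. It satisfies \eqref{energy} because $b(v^k,v^k)=0$, so it exists on $[0,T]$. We apply Lemma~\ref{lem:compact} with $\nu_k=\nu$, and then Theorems~\ref{th:main} and~\ref{th:energy}.
\end{proof}

\begin{corollary}\label{cor:steady}
Assume that $\E$ is injective on $H$. This holds for $\E=\curl$ if $\Om$ is simply connected, and for $\E=D$ if $\Om$ is not a solid of revolution. Then, for all $\nu\ge0$ and $f\in X'$, system \eqref{model} has a steady weak solution.
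\end{corollary}

\begin{proof}
By \eqref{main} and the compactness of $X\hookrightarrow H$, injectivity implies $\|v\|_X\le C\|\rho^{2/3}\E v\|_3$ on $X$. Brouwer's theorem then gives steady Galerkin solutions that are bounded in $X$. A subsequence converges in $H$, and Lemma~\ref{lem:compact} applies to these constant functions of time.
\end{proof}

\begin{theorem}\label{th:limit}
Fix $v_0$ and $f$. For each $\nu>0$, let $v^\nu$ be any weak solution of \eqref{model}, with the no-slip condition. Then
\[
\lim_{\nu\to0}\ \nu\int_0^T\|\nabla v^\nu\|^2=0 .
\]
Every sequence $\nu_k\to0$ has a subsequence along which $v^{\nu_k}$ converges, strongly in $C([0,T];H)\cap L^3(0,T;X)$, to a weak solution $v$ of \eqref{model} with $\nu=0$. Along it, $\ell^2|\E v^{\nu_k}|^3\to\ell^2|\E v|^3$ in $L^1(Q_T)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:energy}, Lemma~\ref{lem:compact} applies with $\V_k=\V$. Every sequence $\nu_k\to0$ thus has a subsequence satisfying \eqref{conv} with $\nu=0$. All the assertions follow.
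\end{proof}

\begin{remark}
We do not prove uniqueness. We also do not treat mixing lengths that vanish faster than $\rho$, such as that of Van Driest, for which the estimate of Theorem~\ref{th:main} is no longer available.
\end{remark}

\section{Application to the Euler equations}\label{s:euler}
We now assume only the fractional regularity, with no interior gradient. The cut-off $S_\delta$ is replaced by the inverse of a Voigt operator. Regularization by the Hodge Laplacian was used for this problem, through its heat flow, in \cite{IO,Hu}. With the resolvent, the flux has an exact local expression, of the kind found by Germano \cite{Ge} for differential filters.

Let $A=\curl\curl$, with domain $\{w\in H\cap H^2(\Om)^3:\ \curl w\times n=0\text{ on }\Ga\}$. It is self-adjoint and nonnegative on $H$. Put $\Psi_\ve=({\rm Id}+\ve^2A)^{-1}$. We use the resolvent estimate of \cite{Mi,AAE}: for $1<p<\infty$, $0<\ve\le1$ and $g\in H\cap L^p$,
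\begin{equation}\label{res}
\|\Psi_\ve g\|_p+\ve\|\Psi_\ve g\|_{1,p}+\ve^2\|\Psi_\ve g\|_{2,p}\le C\|g\|_p .
\end{equation}

\begin{theorem}\label{th:onsager}
Let $u\in C_w([0,T];H)\cap L^3(Q_T)$ satisfy
\begin{equation}\label{euler}
\frac d{dt}(u,\varphi)+b(u,\varphi)=0\qquad\text{for all }\varphi\in\V,
\end{equation}
and assume that
\begin{equation}\label{ons}
\lim_{z\to0}\frac1{z^4}\int_0^T\!\!\iint_{\{x,x'\in\Om,\ |x-x'|<z\}}|u(t,x)-u(t,x')|^3\,dx\,dx'\,dt=0 .
\end{equation}
Then $\|u(t)\|=\|u(0)\|$ for all $t\in[0,T]$.
\end{theorem}

Condition \eqref{ons} holds in $L^3(0,T;B^{1/3}_{3,c_0}(\Om))$, and hence in $L^3(0,T;B^{1/3}_{3,q}(\Om))$ for every $q<\infty$.

\begin{proof}
\emph{Step 1. Approximation by tangent fields.} Let $\eta\ge0$ be a standard mollifier supported in the unit ball, and set
\[
y(x)=\int_\Om\eta\Big(\frac{x-x'}z\Big)u(x')\,dx'\Big/\int_\Om\eta\Big(\frac{x-x'}z\Big)dx' .
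\]
The denominator is at least $cz^3$, and the normalized kernel has integral $1$ for every $x$. Therefore
\[
|u(x)-y(x)|+z|\nabla y(x)|\le Cz^{-3}\int_{\Om\cap B(x,z)}|u(x')-u(x)|\,dx' .
\]
We have $\PP y\in Y$ and $u-\PP y=\PP(u-y)$. So (F2) and \eqref{ons} give
\begin{equation}\label{Ksmall}
\|K(z,u)\|_{L^3(0,T)}=o(z^{1/3}).
\end{equation}

\emph{Step 2. The filtered fields.} For $y\in Y$ and $g\in\V$, \eqref{res} with $p=3/2$ gives
\[
|(y-\Psi_\ve y,g)|=\ve^2|(\curl y,\curl\Psi_\ve g)|\le C\ve\|y\|_{1,3}\|g\|_{3/2}.
\]
By duality, $\|y-\Psi_\ve y\|_3\le C\ve\|y\|_{1,3}$. Hence $\|u-\Psi_\ve u\|_3\le CK(\ve,u)$.

Put $\bar u_j=\Psi_{2^{-j}}u$ for $j\ge0$ and $\bar u_{-1}=0$. Put also $r_j=u-\bar u_j$ and $y_j=\bar u_j-\bar u_{j-1}$. The identity $\Psi_\ve-\Psi_{2\ve}=\frac34\Psi_\ve({\rm Id}-\Psi_{2\ve})$ and \eqref{res} yield $\|y_j\|_{1,3}\le C2^j\|r_{j-1}\|_3$ for $j\ge1$. This also holds for $j=0$, directly by \eqref{res}. Summing over $j$ and using \eqref{Ksmall}, we find that
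\begin{equation}\label{kappa}
\kappa_j:=2^{j/3}\|r_j\|_3+2^{-2j/3}\|\bar u_j\|_{1,3}\longrightarrow0\quad\text{in }L^3(0,T).
\end{equation}

\emph{Step 3. No tangential momentum is lost at the wall.} We show that \eqref{euler} holds for all $\varphi\in Y$. By density, obtained by approximating in $W^{1,3}$ and applying $\PP$, we may assume that $\varphi$ is smooth on $\overline\Om$. For $\ve=2^{-k}$ small, set
\[
\varphi_\ve=\frac1\ve\int_\ve^{2\ve}\mathbf 1_{\Om_z}T_z\varphi\,dz,\qquad \chi=\min\{1,(\rho/\ve-1)_+\},\qquad \Sigma=\{\rho<2\ve\}.
\]
The field $\varphi_\ve$ is Lipschitz, solenoidal and compactly supported, so it is admissible in \eqref{euler}. It tends to $\varphi$ in $H$. Since $T_z\varphi=\varphi+O(z)$ in $C^1$, the matrix $\nabla\varphi_\ve-\varphi\otimes\nabla\chi$ is uniformly bounded and tends to $\nabla\varphi$ almost everywhere. It is therefore enough to prove that $I(u,u)\to0$ in $L^1(0,T)$, where
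\[
I(h,h')=\int_\Om(h\cdot\nabla\chi)(h'\cdot\varphi).
\]

For $y\in Y$ and $h\in H\cap L^3$, we claim that
\begin{equation}\label{I}
|I(y,h)|+|I(h,y)|\le C\ve^{1/3}\|y\|_{1,3}\|h\|_{L^3(\Sigma)} .
\end{equation}
For the first term, $y\cdot N$ vanishes on $\Ga$, so $\|y\cdot N\|_{L^3(\Sigma)}\le C\ve\|y\|_{1,3}$. We conclude by H\"older's inequality, with $|\nabla\chi|\le1/\ve$ and $|\Sigma|\le C\ve$. For the second term, $h\in H$ gives $I(h,y)=\int(1-\chi)\,h\cdot\nabla(y\cdot\varphi)$, and we use H\"older's inequality again.

By the definition of $\kappa_j$,
\[
2^{j/3}\|y_j\|_3+2^{-2j/3}\|y_j\|_{1,3}\le C(\kappa_{j-1}+\kappa_j).
\]
The trace inequality $\|y\|_{L^3(\Ga_z)}^3\le C\|y\|_3^2\|y\|_{1,3}$ then gives $\|y_j\|_{L^3(\Sigma)}\le C\ve^{1/3}(\kappa_{j-1}+\kappa_j)$. Since $r_j=r_k+\sum_{j<i\le k}y_i$, it follows that
\[
\|r_j\|_{L^3(\Sigma)}\le C\ve^{1/3}\sum_{i=j}^k\kappa_i\qquad(-1\le j\le k).
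\]
Now $r_{-1}=u$, so
\[
I(u,u)=I(r_k,r_k)+\sum_{j=0}^k\big(I(y_j,r_{j-1})+I(r_j,y_j)\big).
\]
We have $|I(r_k,r_k)|\le C\ve^{-2/3}\|r_k\|_3^2\le C\kappa_k^2$. Using \eqref{I} for the other terms, we obtain
\[
\|I(u,u)\|_{L^{3/2}(0,T)}\le C\sum_{j=0}^k2^{-2(k-j)/3}(k-j+2)^2\sup_{i\ge j-1}\|\kappa_i\|_{L^3(0,T)}^2 .
\]
By \eqref{kappa}, the right-hand side tends to $0$ as $k\to\infty$.

\smallskip
\emph{Step 4. The energy flux.} Let $\ve=2^{-j}$, $\bar u=\bar u_j$, $\bar\omega=\curl\bar u$ and $r=r_j=\ve^2\curl\bar\omega$. By Step 3, Lemma~\ref{lem:chain} applies with $W=H\cap L^3$, $Z=Y$ and $S=\Psi_\ve$. It gives
\[
\tfrac12(u,\Psi_\ve u)\Big|_0^t=\int_0^t\!\!\int_\Om(u\cdot\nabla\bar u)\cdot u .
\]
For almost every time, $\bar u\in W^{2,3}$. Since $u\in H$, we have $\int(u\cdot\nabla\bar u)\cdot\bar u=0$. Since $\bar\omega\times n=0$ and $\bar u\cdot n=0$ on $\Ga$,
\[
\int_\Om(\bar u\cdot\nabla\bar u)\cdot r=\ve^2\int_\Om(\bar u\cdot\nabla\bar\omega-\bar\omega\cdot\nabla\bar u)\cdot\bar\omega
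=-\ve^2\int_\Om(\bar\omega\cdot\nabla\bar u)\cdot\bar\omega .
\]
Writing $u=\bar u+r$, we arrive at the identity
\[
\int_\Om(u\cdot\nabla\bar u)\cdot u=\int_\Om\big(r\otimes r-\ve^2\,\bar\omega\otimes\bar\omega\big):\nabla\bar u .
\]
Its right-hand side is bounded by $C\kappa_j^3$, which tends to $0$ in $L^1(0,T)$. As $\Psi_\ve\to{\rm Id}$ strongly on $H$, the theorem follows.
\end{proof}

\begin{remark}
Let $u^\nu$ be Leray--Hopf solutions of the unforced Navier--Stokes equations with the no-slip condition and a fixed datum $u_0\in H$. Assume that they converge in $L^2_{\rm loc}(Q_T)$, as $\nu\to0$, to some $u\in L^3(Q_T)$ satisfying \eqref{ons}. Then $u$ solves \eqref{euler} with $u(0)=u_0$, and $u^\nu(T)\rightharpoonup u(T)$. By Theorem~\ref{th:onsager}, $\|u(T)\|=\|u_0\|$. The energy inequality then forces $\nu\iint_{Q_T}|\nabla u^\nu|^2\to0$.
\end{remark}

\end{document}
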